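\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\EM}{\mathbf{K}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\fab}{\textup{fin-ab}}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\inv}{inv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
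\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of the Harpaz--Schlank Comparison Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Harpaz and Schlank used the relative \'etale homotopy type to define homotopy and homology obstructions to the local-global principle. For smooth geometrically connected varieties they identified these with the finite descent, finite abelian descent, Brauer--Manin and \'etale-Brauer obstructions. We give a short proof of all these identifications. It uses no spectral sequences, and the only duality theorem it needs is that of Poitou and Tate for a finite Galois module.

\tableofcontents

\section{Introduction}

\subsection{Classical and Homotopical Obstructions -- Overview}

Let $X$ be a smooth variety over a number field $K$ with ring of adeles $\A$. An obstruction to the local-global principle is a subset of $X(\A)$ which is known to contain $X(K)$. Manin \cite{Man71} introduced the set $X(\A)^{\Br}$ of points orthogonal to the Brauer group. Descent along torsors under finite groups, or finite abelian groups, gives the sets $X(\A)^{\fin}$ and $X(\A)^{\fab}$ studied by Stoll \cite{Sto07}. Skorobogatov \cite{Sko99} combined the two methods into the \'etale-Brauer set $X(\A)^{\fin,\Br}$, which can be empty when $X(\A)^{\Br}$ is not. For projective $X$, work of Harari \cite{Har02}, Demarche \cite{Dem09} and Skorobogatov \cite{Sko09} shows that this is also the set cut out by descent under all linear algebraic groups. The quasi-projective case is treated in \cite{CDX19}.

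Harpaz and Schlank \cite{HS13} constructed obstructions of a different kind. The Galois group of $K$ acts on the \'etale homotopy type of $X_{\overline K}$. An adelic point gives a homotopy fixed point of each decomposition group, and one can ask whether these come from a global homotopy fixed point. Asking this for the $n$-th Postnikov truncation defines a set $X(\A)^{h,n}$, and using homology in place of homotopy defines a set $X(\A)^{\ZZ h,n}$. For $n=\infty$ the index is dropped.

\subsection{The Result and the Method}

Our purpose is to give a simpler proof of the main theorem of \cite{HS13}.

\begin{thm}[Harpaz--Schlank]\label{t:main}
For every smooth geometrically connected variety $X$ over a number field $K$ one has
$$ X(\A)^{h,1}=X(\A)^{\fin}, \qquad X(\A)^{\ZZ h,1}=X(\A)^{\fab}, $$
and, for all $2\le n\le\infty$,
$$ X(\A)^{h,n}=X(\A)^{\fin,\Br}, \qquad X(\A)^{\ZZ h,n}=X(\A)^{\Br}. $$
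\end{thm}

We know of no earlier proof other than the original one, which is the one quoted in later work such as \cite{CS20}. We take the definitions from \cite{HS13} but use none of its results. The general facts we do use are stated in \S\ref{s:type} and \S\ref{ss:arith}.

We treat a simplicial Galois set as a coefficient object for \'etale cohomology, so that hypercoverings only serve to supply universal cohomology classes. In particular, we never have to build a hypercovering or to compute its fundamental group. Beyond this there are two main savings.

\begin{enumerate}
\item
To compare homology with the Brauer group, \cite{HS13} develops adelic hypercohomology and global duality for complexes. We choose instead, for each adelic point, a two-term model of the relevant complex in which all the local classes come from $H^1$ of one finite module. The usual Poitou--Tate sequence then applies (Proposition \ref{p:brauer}).
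\item
To lift a point of $X(\A)^{h}$ to a twist of a finite torsor, \cite{HS13} compares the homotopy types of $X$ and of the twists. This requires a topology on adelic homotopy fixed points and a treatment of disconnected varieties. We test the point against one coefficient object, which classifies a torsor together with a class of degree two on its twists (Lemma \ref{l:pairs}).
\end{enumerate}

Several ideas below are borrowed. The description of the relative homotopy type by a universal property is the point of view of Barnea and Schlank \cite{BS16}. The two assertions of Proposition \ref{p:tower}, their role in passing to the limit, and the plan of passing to a cover on which the fundamental group is killed are from \cite{HS13}. Lemma \ref{l:gerbe} and its proof are due to Harari and Stix \cite[\S1]{HSt12}. The use of Poitou--Tate duality to turn Brauer--Manin conditions into descent conditions goes back to \cite{CTS87} in degree one and to \cite{Har02} in degree two. The augmentation ideal in Lemma \ref{l:abgerbe} is the module used in \cite[III, \S4.7]{Ser97} to produce non-zero locally trivial classes; here it is arranged to have none. The compactness argument and the induced module of \S\ref{s:etbr} are analogues in degree two of arguments of Stoll \cite{Sto07} and Skorobogatov \cite{Sko09} for torsors.

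Sections \ref{s:type} and \ref{s:obs} contain definitions and background. In \S\ref{s:aux} we remove the inverse limit from the definition of the obstructions and show that they do not depend on $n\ge2$. The case $n=1$ is settled in \S\ref{s:fin}. The case $n=2$ is settled in \S\ref{s:br} for homology and in \S\ref{s:etbr} for homotopy.

\section{The \'Etale Homotopy Type}\label{s:type}

From now on $X$ and $K$ are as in Theorem \ref{t:main}. We write $\Gamma=\Gal(\overline K/K)$ and fix a decomposition group $\Gamma_v\subseteq\Gamma$ for each place $v$, archimedean places included. All $\Gamma$-sets and $\Gamma$-modules are discrete, and we identify finite $\Gamma$-sets with finite \'etale $K$-schemes. Cohomology is \'etale. Complexes are graded homologically and $A[n]$ denotes $A$ placed in degree $n$, so that $\HH^0(T,A[n])=H^n(T,A)$.

\subsection{Simplicial Galois Sets as Coefficients}

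A simplicial $\Gamma$-set $\F$ is a simplicial \'etale sheaf on $\Spec K$, so it can be pulled back to any $K$-scheme $T$. Weak equivalences of simplicial sheaves are defined on stalks. We denote by $\F(T)$ the space of derived global sections of the pullback, and put
$$ [T,\F]=\pi_0\F(T). $$
This set is contravariant in $T$, covariant in $\F$, and invariant under weak equivalences of $\F$. Over a field this homotopy theory is the one of Goerss \cite{Goe95}. Hence $[K,\F]=\pi_0(\F^{h\Gamma})$ and $[K_v,\F]=\pi_0(\F^{h\Gamma_v})$ are the sets of homotopy fixed points used in \cite{HS13}. We write $P_n\F=\cosk_{n+1}\Ex^\infty\F$ for the $n$-th Postnikov truncation.

\begin{define}
Let $n$ be a non-negative integer. A \textbf{finite $n$-type} is a simplicial $\Gamma$-set whose underlying simplicial set is non-empty and connected, with homotopy groups that are finite and vanish above degree $n$.
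\end{define}

We shall use four standard facts about simplicial sheaves. See \cite[Chapters 8 and 9]{Jar15} for (H1), \cite[\S7.2.2]{Lur09} for (H3) and \cite{Gir71} for (H4). Fact (H2) holds because $\F\mapsto\F(T)$ preserves homotopy pullbacks.

\begin{itemize}
\item[(H1)]
For a finite $K$-group $G$, the space $\B G(T)$ is equivalent to the nerve of the groupoid of $G$-torsors on $T$. If $\F$ is a simplicial $\Gamma$-module with chain complex $C$, then $[T,P_n\F]=\HH^0(T,\tau_{\le n}C)$. In particular the Eilenberg--MacLane object $\EM(A,n)$ satisfies $[T,\EM(A,n)]=H^n(T,A)$.
\item[(H2)]
Given $\F\to\F'$ and $s\in[K,\F']$, let $\F_s$ be the homotopy fibre over $s$. A class in $[T,\F]$ lifts to $[T,\F_s]$ if and only if its image in $[T,\F']$ is $s_T$.
\item[(H3)]
Suppose that $\F$ is connected with a single homotopy group $A$, in degree $n\ge2$. Then $A$ is a $\Gamma$-module, and $\F$ is the homotopy fibre of $*\to\EM(A,n+1)$ over a class $o\in H^{n+1}(K,A)$. Thus $[T,\F]\ne\emptyset$ implies $o_T=0$, and $o=0$ implies $\F\simeq\EM(A,n)$.
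\item[(H4)]
A finite $1$-type $\F$ is a gerbe, described by an extension of profinite groups
$$ 1\longrightarrow\pi_1\F\longrightarrow\Pi\stackrel{p}{\longrightarrow}\Gamma\longrightarrow1. $$
The elements of $[K,\F]$ and $[K_v,\F]$ are the $\pi_1\F$-conjugacy classes of continuous sections of $p$ over $\Gamma$ and $\Gamma_v$. A finite quotient $\Pi/V$, viewed as a constant $K$-group, gives a morphism $\F\to\B(\Pi/V)$ in the homotopy category which reduces sections modulo $V$. A class $r\in[K,\F]$ gives an equivalence $\F\simeq\B G$, with $G$ a finite $K$-group, taking $r$ to the trivial torsor.
\end{itemize}

\subsection{Hypercoverings}

Let $\U\to X$ be an \'etale hypercovering by varieties. Up to homotopy these form a cofiltered category \cite[Corollary 8.13]{AM69}. The relative \'etale homotopy type of $X$ is the system of levelwise finite simplicial $\Gamma$-sets
$$ \X_\U=\pi_0(\U\otimes_K\overline K). $$
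In \cite{HS13} one further applies $\Ex^\infty$, which does not affect any of the sets $[T,-]$ below.

For every $\F$, maps from $\U$ to the pullback of $\F$ to $X$ are the same as equivariant maps $\X_\U\to\F$. As $\U\to X$ is a weak equivalence, the identity of $\X_\U$ defines a class
$$ u_\U\in[X,\X_\U]. $$
Two classical theorems contain all that we need to know about hypercoverings.

\begin{itemize}
\item[(H5)]
(Verdier's hypercovering theorem, in the form \cite[Theorem 8.6]{DHI04}.) If the underlying simplicial set of $\F$ is Kan, then every class in $[X,\F]$ is the image of some $u_\U$ under an equivariant map $\X_\U\to\F$. Hypercoverings by varieties suffice here because $X$ is noetherian.
\item[(H6)]
(Artin--Mazur \cite[Theorems 11.1 and 11.2]{AM69}.) Since $X_{\overline K}$ is normal and connected, $\X_\U$ is connected and has finite homotopy groups.
\end{itemize}

Let $\ZZ\X_\U$ be the free simplicial $\Gamma$-module on $\X_\U$ and let $C_\U$ be its chain complex. The terms of $C_\U$ are finitely generated, and the degree identifies $H_0(C_\U)$ with $\ZZ$. For $i>0$ the group $H_i(C_\U)$ is finite: this holds for the universal cover of $\X_\U$ by (H6) and Serre's finiteness theorem, and then for $\X_\U$ by transfer. So both $P_k\X_\U$ and the degree one component of $P_k\ZZ\X_\U$ are finite $k$-types. We denote the images of $u_\U$ by
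$$ u_{\U,k}\in[X,P_k\X_\U], \qquad z_{\U,k}\in[X,P_k\ZZ\X_\U]=\HH^0(X,\tau_{\le k}C_\U). $$
The class $z_{\U,k}$ has degree one.

\section{The Obstructions}\label{s:obs}

A family $a=(a_v)$ is called \textbf{rational} if it lies in the image of
$$ \loc:[K,\F]\longrightarrow\prod_v[K_v,\F]. $$
Maps $\F\to\F'$ take rational families to rational families. For a variety $Y$, a class $f\in[Y,\F]$ and a point $y=(y_v)\in Y(\A)$, we write $f(y_v)=y_v^*f$ and $f(y)=(f(y_v))_v$.

\subsection{The Classical Obstructions}\label{ss:classical}

For a smooth variety $Y$, connected or not, $Y(\A)^{\Br}$ is the set of $y$ such that $\sum_v\inv_v b(y_v)=0$ for all $b\in\Br Y=H^2(Y,\GG_m)$. The group $\Br Y$ is torsion \cite[Proposition 1.4]{Gro68}. By the Kummer sequence it is therefore enough to let $b$ run over the groups $H^2(Y,\mu_N)$.

Let $Y\to X$ be a torsor under a finite $K$-group $G$. Its twist by a $G$-torsor $\sigma$ over $K$ is $Y^\sigma=\Isom_G(\sigma_X,Y)$. For $x\in X(\A)$, let $Y^\sigma(\A)_x$ be the set of adelic points of $Y^\sigma$ above $x$. The map $Y^\sigma\to X$ spreads out to a finite map of models, so for almost all $v$ every $K_v$-point above $x_v$ is integral. Hence
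\begin{equation}\label{e:lifts}
Y^\sigma(\A)_x=\prod_v\Isom_G(\sigma_{K_v},x_v^*Y)(K_v)
\end{equation}
is a product of finite sets. It is non-empty exactly when $\loc[\sigma]=[Y](x)$.

The set $X(\A)^{\fin}$ consists of those $x$ such that for every $G$ and $Y$ some $Y^\sigma(\A)_x$ is non-empty, that is, $[Y](x)$ is rational. Allowing only abelian $G$ gives $X(\A)^{\fab}$. The set $X(\A)^{\fin,\Br}$ consists of those $x$ such that for every $G$ and $Y$ some $Y^\sigma(\A)_x$ meets $Y^\sigma(\A)^{\Br}$.

\subsection{The \'Etale Homotopy and Homology Obstructions}

For $x_v\in X(K_v)$, the class $u_\U(x_v)$ is represented by the map from the contractible simplicial $\Gamma_v$-set $x_v^*\U$ to $\X_\U$. This is the homotopy fixed point attached to $x_v$ in \cite{HS13}, so the definition given there reads as follows.

\begin{define}\label{d:obs}
Let $1\le n\le\infty$. A point $x\in X(\A)$ belongs to $X(\A)^{h,n}$ if there is an element
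$$ (r_{\U,k})\in\varprojlim_{\U,\;k\le n}[K,P_k\X_\U] \qquad (k\text{ finite}) $$
with $\loc(r_{\U,k})=u_{\U,k}(x)$ for all $\U$ and $k$. The set $X(\A)^{\ZZ h,n}$ is defined in the same way from $P_k\ZZ\X_\U$ and $z_{\U,k}$.
\end{define}

\begin{rem}
In \cite{HS13} the equalities are required in a restricted product, formed with respect to unramified homotopy fixed points. This is the same condition, because the restricted product injects into the full product. Indeed, $\Gamma$ acts on each of the truncations through a finite quotient, so almost all inertia groups $I_v$ act trivially. For such $v$, inflation from $\Gamma_v/I_v\cong\widehat\ZZ$ to $\Gamma_v$ is injective on components of homotopy fixed points, since $\Gamma_v\to\widehat\ZZ$ has a continuous section.
\end{rem}

\subsection{The Arithmetic Input}\label{ss:arith}

Let $\mu\subseteq\overline K^*$ be the module of all roots of unity. For a finite $\Gamma$-module $M$ put $\widehat M=\Hom(M,\mu)$, and let $H^1(\A,M)$ be the restricted product of the groups $H^1(K_v,M)$ with respect to the unramified classes. A star on a cohomology group denotes $\Hom(-,\QQ/\ZZ)$. The following facts hold over every number field.

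\begin{itemize}
\item[(A1)]
(Chebotarev.) The conjugates of the $\Gamma_v$ cover every finite quotient of $\Gamma$. Hence two continuous homomorphisms from $\Gamma$ to a finite group which are conjugate on each $\Gamma_v$ have the same kernel.
\item[(A2)]
(Brauer--Hasse--Noether.) The sequence $0\to\Br K\to\bigoplus_v\Br K_v\to\QQ/\ZZ$ is exact, the last map being $\sum_v\inv_v$.
\item[(A3)]
(Poitou--Tate \cite[I, Theorem 4.10]{Mil06}.) For finite $M$ there is an exact sequence
$$ H^1(K,M)\to H^1(\A,M)\to H^1(K,\widehat M)^*\to H^2(K,M)\to\bigoplus_vH^2(K_v,M). $$
Its second map comes from the pairing $\langle\alpha,m\rangle=\sum_v\inv_v(\alpha\cup m_v)$, and its last map has finite kernel. For $i\ge3$ the map $H^i(K,M)\to\prod_vH^i(K_v,M)$ is an isomorphism of finite groups.
\item[(A4)]
(Spreading out.) A variety $Y$, a bounded complex $D$ of finite $\Gamma$-modules and a class $c\in\HH^0(Y,D)$ extend over some ring of $S$-integers. The value of $c$ at an $\OO_v$-point with $v\notin S$ then comes from $\HH^0(\OO_v,D)$. For $D=M[2]$ this value is zero, because $H^2(\OO_v,M)=0$.
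\end{itemize}

\section{An Auxiliary Theorem}\label{s:aux}

The next theorem replaces Definition \ref{d:obs} by conditions on one class at a time. Since these conditions depend only on $\min(n,2)$, it also reduces Theorem \ref{t:main} to the cases $n=1$ and $n=2$.

\begin{thm}\label{t:aux}
Let $1\le n\le\infty$, let $m=\min(n,2)$ and let $x\in X(\A)$.
\begin{enumerate}
\item
$x\in X(\A)^{h,n}$ if and only if $f(x)$ is rational for every finite $m$-type $\F$ and every $f\in[X,\F]$.
\item
$x\in X(\A)^{\ZZ h,n}$ if and only if $z_{\U,m}(x)$ is rational for every $\U$. In that case $c(x)$ is rational for every finite $\Gamma$-module $A$ and every $c\in H^m(X,A)$.
\end{enumerate}
\end{thm}

We deduce it from the following statement.

\begin{prop}\label{p:tower}
Let $\F$ be a finite $k$-type and let $a\in\prod_v[K_v,\F]$.
\begin{enumerate}
\item If the image of $a$ under $\F\to P_2\F$ is rational, then so is $a$.
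\item The set $\loc^{-1}(a)$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:aux}]
Suppose that $u_{\U,m}(x)$ is rational for all $\U$. By Proposition \ref{p:tower}, the sets $\loc^{-1}(u_{\U,k}(x))$ with $k\le n$ are non-empty and finite. They form a cofiltered system, so their limit is non-empty and $x\in X(\A)^{h,n}$. The converse is clear. The same argument, applied to the degree one components of the $P_k\ZZ\X_\U$, proves the equivalence in (2).

Now let $f\in[X,\F]$ with $\F$ a finite $m$-type, which we may assume Kan. By (H5), $f$ is the image of $u_\U$ under some map $\X_\U\to\F$. So it is the image of $u_{\U,m}$ under $P_m\X_\U\to P_m\F\simeq\F$. Since $P_m\X_\U$ is itself a finite $m$-type, (1) follows. If $\F=\EM(A,m)$, the map $\X_\U\to\F$ extends linearly to $\ZZ\X_\U$, so $f$ is also an image of $z_{\U,m}$. This completes (2).
\end{proof}

For the proposition we need a lemma, which will be used again in \S\ref{s:etbr}.

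\begin{lem}\label{l:fibre}
Let $\F$ be a finite $k$-type with $k\ge2$ and let $a\in\prod_v[K_v,\F]$. Suppose that $s\in[K,P_{k-1}\F]$ localizes to the image of $a$. Then $\F_s\simeq\EM(A,k)$ for a finite $\Gamma$-module $A$.
\end{lem}

\begin{proof}
The fibre $\F_s$ is connected and has a single homotopy group $A$, which is finite and lies in degree $k$. By (H2) each $a_v$ lifts to $[K_v,\F_s]$. So the class $o\in H^{k+1}(K,A)$ of (H3) vanishes at every place, and it is zero by (A3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tower}]
Both parts are proved by induction on $k$.

(1) We may assume that $k\ge3$. By induction there is a class $s$ as in Lemma \ref{l:fibre}. By (H2), $a$ lifts to $\prod_v[K_v,\F_s]=\prod_vH^k(K_v,A)$, where every family is rational by (A3).

(2) We may assume that $\loc^{-1}(a)$ contains a class $r$. If $k\le1$, write $\F\simeq\B G$ with $r$ trivial, and let $L/K$ be a finite Galois extension over which $G$ is constant. A locally trivial $G$-torsor becomes trivial over $L$ by (A1). Its class therefore lies in the finite set $H^1(\Gal(L/K),G)$.

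Let $k\ge2$. By induction $\loc^{-1}(a)$ has finite image in $[K,P_{k-1}\F]$. As $r$ is arbitrary, it suffices to show that only finitely many $r'\in\loc^{-1}(a)$ have the same image $s$ as $r$. By (H2) and Lemma \ref{l:fibre}, each such $r'$ comes from a class $c\in[K,\F_s]=H^k(K,A)$. For $k\ge3$ this group is finite and we are done.

For $k=2$, the homotopy fibre of $\F_s\to\F$ over $r$ is the loop space of $P_1\F$ at $s$, which is a finite $\Gamma$-set $G$. Its map to $\F_s\simeq\EM(A,2)$ is a class $\kappa\in H^2(G,A)$ on the finite \'etale $K$-scheme $G$. Since $c_v$ maps to $r_v$, (H2) shows that $c_v=\kappa(g)$ for some $g\in G(K_v)$. This leaves finitely many possibilities for each $c_v$. By (A4) it forces $c_v=0$ outside a finite set of places which depends only on $\kappa$. So there are finitely many possibilities for $\loc(c)$, and by (A3) finitely many for $c$.
\end{proof}

\section{Connection to Finite Descent}\label{s:fin}

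\begin{thm}\label{t:fin}
We have $X(\A)^{h,1}=X(\A)^{\fin}$ and $X(\A)^{\ZZ h,1}=X(\A)^{\fab}$.
\end{thm}

The only issue is that a gerbe need not have a rational point. The two lemmas below provide one.

\begin{lem}[Harari--Stix]\label{l:gerbe}
Assume that $X(\A)^{\fin}\ne\emptyset$. Then every finite $1$-type $\F$ with $[X,\F]\ne\emptyset$ is equivalent to $\B G$ for some finite $K$-group $G$.
\end{lem}

\begin{lem}\label{l:abgerbe}
Assume that $X(\A)^{\fab}\ne\emptyset$. Then $H^2(K,A)\to H^2(X,A)$ is injective for every finite $\Gamma$-module $A$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:fin}]
Both inclusions $\subseteq$ are contained in Theorem \ref{t:aux}. Let $x\in X(\A)^{\fin}$. By Lemma \ref{l:gerbe}, every class $f$ on $X$ with values in a finite $1$-type is the class of a finite torsor. So $f(x)$ is rational, and $x\in X(\A)^{h,1}$.

Let $x\in X(\A)^{\fab}$. Fix $\U$ and put $A=H_1(C_\U)$. For $T=\Spec K$ and $T=X$ we have compatible exact sequences
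$$ H^1(T,A)\longrightarrow\HH^0(T,\tau_{\le1}C_\U)\stackrel{\deg}{\longrightarrow}\ZZ\longrightarrow H^2(T,A). $$
The image of $1$ in $H^2(X,A)$ is zero because $z_{\U,1}$ has degree one. By Lemma \ref{l:abgerbe} its image in $H^2(K,A)$ is zero too, so there is a class $r\in\HH^0(K,\tau_{\le1}C_\U)$ of degree one. Then $z_{\U,1}-r_X$ comes from some $c\in H^1(X,A)$. Since $c(x)$ is rational, so is $z_{\U,1}(x)$. Hence $x\in X(\A)^{\ZZ h,1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:gerbe}]
By (H4) we must find a section of $p:\Pi\to\Gamma$. Choose $x\in X(\A)^{\fin}$ and $f\in[X,\F]$, and represent $f(x_v)$ by a section $s_v:\Gamma_v\to\Pi$. For an open normal subgroup $V\subseteq\Pi$, let $\Phi_V$ be the set of continuous homomorphisms $\Gamma\to\Pi/V$ whose restriction to each $\Gamma_v$ is conjugate to $s_v\bmod V$. This set is non-empty, because the image of $f(x)$ under $\F\to\B(\Pi/V)$ is rational. It is finite, because its elements have a common kernel by (A1). An element of $\varprojlim_V\Phi_V\ne\emptyset$ gives a continuous homomorphism $\phi:\Gamma\to\Pi$.

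Let $\Lambda\subseteq\Gamma$ be open and normal. Taking $V=p^{-1}(\Lambda)$, we see that $p\phi\bmod\Lambda$ is conjugate to the projection $\Gamma\to\Gamma/\Lambda$ on each $\Gamma_v$. By (A1) its kernel is $\Lambda$. So $p\phi$ induces an injective, hence bijective, endomorphism of every $\Gamma/\Lambda$. It follows that $p\phi$ is an automorphism of $\Gamma$, and $\phi\circ(p\phi)^{-1}$ is a section.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:abgerbe}]
Let $e\in H^2(K,A)$ vanish on $X$, and let $N=|A|$. Choose a finite Galois extension $L/K$ which kills $e$ and whose local degree at some place $v_0$ is divisible by $N$. For the second condition, adjoin the roots of a monic polynomial of degree $N$ which is irreducible modulo a prime $v_0$. Put $R=(\ZZ/N)[\Gal(L/K)]$ and consider the augmentation sequence
\begin{equation}\label{e:aug}
0\longrightarrow J\longrightarrow R\longrightarrow\ZZ/N\longrightarrow0.
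\end{equation}

We first check that a locally trivial class $j\in H^1(K,J)$ is zero. Its image in $H^1(K,R)=H^1(L,\ZZ/N)$ vanishes by (A1), so $j$ is the boundary of some $t\in\ZZ/N$. Since $j$ vanishes at $v_0$, the element $t$ is the augmentation of a $\Gamma_{v_0}$-invariant element of $R$. All orbits of $\Gamma_{v_0}$ on $\Gal(L/K)$ have size divisible by $N$, so $t=0$.

Now apply $\Ext(-,A)$ to \eqref{e:aug}, in the category of $\Gamma$-modules killed by $N$. This gives an exact sequence
$$ \Ext^1(J,A)\longrightarrow H^2(K,A)\longrightarrow H^2(L,A). $$
Hence $e=\delta(b)$, where $b\in H^1(K,J)$ is the class of \eqref{e:aug} and $\delta$ is the boundary map of some extension of finite modules $0\to A\to M\to J\to0$. As $e_X=0$, the class $b_X$ lifts to some $c\in H^1(X,M)$. Take $x\in X(\A)^{\fab}$ and write $c(x)=\loc(c_0)$ with $c_0\in H^1(K,M)$. The image of $c_0$ in $H^1(K,J)$ agrees with $b$ at every place, so it equals $b$. Therefore $e=\delta(b)=0$.
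\end{proof}

\section{The Homology Obstruction and the Brauer--Manin Obstruction}\label{s:br}

\begin{thm}\label{t:br}
We have $X(\A)^{\ZZ h,2}=X(\A)^{\Br}$.
\end{thm}

The arithmetic content of this theorem, and of the one in the next section, is the following proposition. It applies in particular to $D=A[1]$ and $D=A[2]$ for a finite module $A$.

\begin{prop}\label{p:brauer}
Let $D=[D_2\to D_1]$ be a complex of $\Gamma$-modules in degrees $2$ and $1$, whose terms are finitely generated abelian groups and whose homology is finite. Let $Y$ be a smooth variety and let $y\in Y(\A)^{\Br}$. Then $c(y)$ is rational for every $c\in\HH^0(Y,D)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:br}]
Let $x\in X(\A)^{\ZZ h,2}$. By Theorem \ref{t:aux}, $b(x)$ is rational for every $b\in H^2(X,\mu_N)$. By (A2) its invariants add up to zero, so $x\in X(\A)^{\Br}$.

Conversely, let $x\in X(\A)^{\Br}$. Fix $\U$ and write $C=C_\U$. Proposition \ref{p:brauer} for the complexes $A[1]$ gives $x\in X(\A)^{\fab}$. So by Theorem \ref{t:fin} we have $z_{\U,1}(x)=\loc(r_1)$ for some $r_1\in\HH^0(K,\tau_{\le1}C)$. The obstruction to lifting $r_1$ to $\HH^0(K,\tau_{\le2}C)$ lies in $H^3(K,H_2(C))$. It vanishes at each $v$, because $z_{\U,2}(x_v)$ is a local lift. By (A3), $r_1$ has a lift $r$. The class $z_{\U,2}-r_X$ has degree zero, so it comes from $\HH^0(X,D)$ for
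$$ D=\bigl[\,C_2/dC_3\longrightarrow\ker(C_1\to C_0)\,\bigr]. $$
By Proposition \ref{p:brauer} its value at $x$ is rational. Hence $z_{\U,2}(x)$ is rational, and Theorem \ref{t:aux} gives $x\in X(\A)^{\ZZ h,2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:brauer}]
\emph{Step 1: a model of $D$ adapted to $y$.}
Let $N\geq1$ kill the torsion of $D_2$. Then $H_2(D)$ injects into the finite module $B=D_2/ND_2$. Let $c'\in H^2(Y,B)$ be the image of $c$ under $D\to B[2]$. By (A4), $c'(y_v)=0$ for almost all $v$. We can therefore choose a finite Galois extension $L/K$ such that $B$ and $\mu_N$ are constant over $L$, and such that every $c'(y_v)$ vanishes over the completions of $L$ above $v$. Embed $B$ in the induced module $M=\Map(\Gal(L/K),B)$. By Shapiro's lemma:
\begin{itemize}
\item[(a)] the image of $c'(y_v)$ in $H^2(K_v,M)$ is zero for every $v$;
\item[(b)] $H^2(K,M)=H^2(L,B)$ is a direct sum of groups $\Br(L)[N']$ with $N'\mid N$, so it injects into $\bigoplus_vH^2(K_v,M)$ by (A2).
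\end{itemize}
Let $W$ be the pushout of $M\leftarrow D_2\to D_1$, with its map $d:M\to W$. Since $H_2(D)$ injects into $M$, the map $D\to[M\to W]$ is a quasi-isomorphism. In particular $W$ is finite. We replace $D$ by $[M\to W]$ and obtain an exact triangle
\begin{equation}\label{e:tri}
M[1]\stackrel{d}{\longrightarrow}W[1]\stackrel{i}{\longrightarrow}D\longrightarrow M[2].
\end{equation}
By (a) we have $c(y_v)=i(w_v)$ with $w_v\in H^1(K_v,W)$. For almost all $v$ the class $c(y_v)$ comes from $\HH^0(\OO_v,D)$, which is a quotient of $H^1(\OO_v,W)$ because $H^2(\OO_v,M)=0$. So we may take $w=(w_v)$ in $H^1(\A,W)$.

\emph{Step 2: the Brauer--Manin condition.}
We claim that $\langle\alpha,w\rangle=0$ for every $\alpha$ in the kernel of
$$ \widehat d:H^1(K,\widehat W)\longrightarrow H^1(K,\widehat M). $$
Since $\mu$ is divisible, $H^1(K,\widehat W)=\Ext^1_\Gamma(W,\mu)$, and likewise for $M$. Thus $\alpha$ is a morphism $W[1]\to\mu[2]$ in the derived category of $\Gamma$-modules, with $\alpha\circ d=0$. On cohomology it acts as cup product with $\alpha$, up to a universal sign. By \eqref{e:tri} we have $\alpha=\beta\circ i$ for some $\beta:D\to\mu[2]$. The class $\beta(c)\in H^2(Y,\mu)$ defines an element of $\Br Y$ whose value at $y_v$ is $\beta(i(w_v))=\alpha(w_v)$. As $y\in Y(\A)^{\Br}$, the claim follows.

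\emph{Step 3: correcting $w$.}
By Step 2 and the divisibility of $\QQ/\ZZ$, there is a $\lambda\in H^1(K,\widehat M)^*$ with $\langle-,w\rangle=\lambda\circ\widehat d$. By (b) and (A3) for $M$, we have $\lambda=\langle-,m\rangle$ for some $m\in H^1(\A,M)$. Then $w-d(m)$ is orthogonal to all of $H^1(K,\widehat W)$, so it is rational by (A3) for $W$. Hence $c(y)=i(w-d(m))$ is rational.
\end{proof}

\section{The Homotopy Obstruction and the \'Etale-Brauer Obstruction}\label{s:etbr}

\begin{thm}\label{t:etbr}
We have $X(\A)^{h,2}=X(\A)^{\fin,\Br}$.
\end{thm}

One inclusion uses a particular finite $2$-type. Let $G$ be a finite $K$-group and let $\Sigma$ be a finite set of $G$-torsors over $K$. For a $G$-torsor $Q$ over a $K$-scheme $T$, put
$$ Q^\Sigma=\coprod_{\sigma\in\Sigma}\Isom_G(\sigma_T,Q). $$
This is a finite \'etale $T$-scheme, functorial in $Q$ and compatible with base change.

\begin{lem}\label{l:pairs}
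For every finite $\Gamma$-module $A$ there is a finite $2$-type $\F$ such that $[T,\F]$ is, naturally in $T$, the set of isomorphism classes of pairs $(Q,c)$, where $Q$ is a $G$-torsor over $T$ and $c\in H^2(Q^\Sigma,A)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:etbr}]
We use the description of $X(\A)^{h,2}$ given by Theorem \ref{t:aux}.

Let $x\in X(\A)^{\fin,\Br}$, let $\F$ be a finite $2$-type and let $f\in[X,\F]$. Since $x\in X(\A)^{\fin}$, Lemma \ref{l:gerbe} gives $P_1\F\simeq\B G$, and the image of $f$ is the class of a $G$-torsor $Y\to X$. Choose a twist $Y^\sigma$ and a point $y\in Y^\sigma(\A)^{\Br}$ above $x$. Then $[\sigma]\in[K,P_1\F]$ localizes to the image of $f(x)$, so $\F_\sigma\simeq\EM(A,2)$ by Lemma \ref{l:fibre}. Over $Y^\sigma$ the torsors $Y$ and $\sigma$ are isomorphic. By (H2), the pullback of $f$ to $Y^\sigma$ therefore comes from a class
$$ c\in[Y^\sigma,\F_\sigma]=H^2(Y^\sigma,A). $$
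By Proposition \ref{p:brauer} the family $c(y)$ is rational, and hence so is its image $f(x)$. Thus $x\in X(\A)^{h,2}$.

Conversely, let $x\in X(\A)^{h,2}$ and let $Y\to X$ be a torsor under a finite $K$-group $G$. Let $\Sigma$ be a set of representatives for the classes in $H^1(K,G)$ which localize to $[Y](x)$. It is finite by Proposition \ref{p:tower}. By \eqref{e:lifts} the space
$$ \Omega=\coprod_{\sigma\in\Sigma}Y^\sigma(\A)_x $$
is compact. Suppose that no point of $\Omega$ lies in the Brauer--Manin set of its twist. Then for each $y\in\Omega$ there is a class $b$ in some $H^2(Y^\Sigma,\mu_N)$ with $\sum_v\inv_vb(y_v)\ne0$. For fixed $b$ this sum involves only finitely many coordinates of the products \eqref{e:lifts}, by (A4), so it is locally constant on $\Omega$. By compactness, finitely many classes $b_i\in H^2(Y^\Sigma,\mu_{N_i})$ suffice. Put $A=\prod_i\mu_{N_i}$ and $b=(b_i)\in H^2(Y^\Sigma,A)$. By (A2),
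\begin{equation}\label{e:never}
b(y)\text{ is not rational for any }y\in\Omega.
\end{equation}

Let $\F$ be as in Lemma \ref{l:pairs}. The pair $(Y,b)$ is a class in $[X,\F]$, so its value at $x$ is rational. This means that there are a pair $(\tau,c)$ over $K$ and isomorphisms of torsors
$$ y_v:\tau_{K_v}\stackrel{\sim}{\longrightarrow}x_v^*Y $$
such that the induced maps $(\tau^\Sigma)_{K_v}\to Y^\Sigma$ pull $b$ back to $c_{K_v}$. In particular $\loc[\tau]=[Y](x)$, so we may assume that $\tau\in\Sigma$. By \eqref{e:lifts} the family $y=(y_v)$ is then a point of $Y^\tau(\A)_x\subseteq\Omega$. The identity of $\tau$ is a $K$-point $\mathrm{id}$ of $\tau^\Sigma$, and the induced map at $v$ sends it to $y_v$. Therefore
$$ b(y)=\loc\bigl(c(\mathrm{id})\bigr), $$
which contradicts \eqref{e:never}. Thus $x\in X(\A)^{\fin,\Br}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:pairs}]
Let $Z$ be the scheme $Q^\Sigma$ for the trivial torsor $Q=G$ over $K$. The group $G$ acts on $Z$ as the automorphism group of that torsor, and for every $Q$ we have $Q^\Sigma=Q\times^GZ$. The finite group $M=\Map(Z(\overline K),A)$ carries compatible actions of $G$ and $\Gamma$. Its twist $Q\times^GM$ is the sheaf $q_*A$, where $q:Q^\Sigma\to T$ is the projection. Consider the Borel construction
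$$ \F=\E G\times^G\EM(M,2)\longrightarrow\B G. $$
It is a finite $2$-type, with homotopy groups $G$ and $M$. Its homotopy fibre over a torsor $Q\in\B G(T)$ is the simplicial sheaf $\EM(Q\times^GM,2)$ on $T$, functorially in $Q$. So the set of components of the fibre of $\F(T)\to\B G(T)$ over $Q$ is $H^2(T,q_*A)$. This equals $H^2(Q^\Sigma,A)$, compatibly with base change, because $q$ is finite. As $\B G(T)$ is the groupoid of torsors, $\pi_0\F(T)$ is the set of isomorphism classes of pairs $(Q,c)$.
\end{proof}

Theorems \ref{t:aux}, \ref{t:fin}, \ref{t:br} and \ref{t:etbr} together prove Theorem \ref{t:main}.

\begin{thebibliography}{CDX19}

\bibitem[AM69]{AM69}
M. Artin and B. Mazur, \emph{Etale Homotopy}, Lecture Notes in Math. 100, Springer, 1969.

\bibitem[BS16]{BS16}
I. Barnea and T. M. Schlank, A projective model structure on pro-simplicial sheaves, and the relative \'etale homotopy type, \emph{Adv. Math.} 291 (2016), 784--858.

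\bibitem[CDX19]{CDX19}
Y. Cao, C. Demarche and F. Xu, Comparing descent obstruction and Brauer--Manin obstruction for open varieties, \emph{Trans. Amer. Math. Soc.} 371 (2019), 8625--8650.

\bibitem[CS20]{CS20}
D. Corwin and T. M. Schlank, Brauer and etale homotopy obstructions to rational points on open covers, arXiv:2006.11699.

\bibitem[CTS87]{CTS87}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, La descente sur les vari\'et\'es rationnelles, II, \emph{Duke Math. J.} 54 (1987), 375--492.

\bibitem[Dem09]{Dem09}
C. Demarche, Obstruction de descente et obstruction de Brauer--Manin \'etale, \emph{Algebra Number Theory} 3 (2009), 237--254.

\bibitem[DHI04]{DHI04}
D. Dugger, S. Hollander and D. C. Isaksen, Hypercovers and simplicial presheaves, \emph{Math. Proc. Cambridge Philos. Soc.} 136 (2004), 9--51.

\bibitem[Gir71]{Gir71}
J. Giraud, \emph{Cohomologie non ab\'elienne}, Grundlehren Math. Wiss. 179, Springer, 1971.

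\bibitem[Goe95]{Goe95}
P. G. Goerss, Homotopy fixed points for Galois groups, in \emph{The \v{C}ech Centennial}, Contemp. Math. 181, Amer. Math. Soc., 1995, 187--224.

\bibitem[Gro68]{Gro68}
A. Grothendieck, Le groupe de Brauer II, in \emph{Dix expos\'es sur la cohomologie des sch\'emas}, North-Holland, 1968, 67--87.

\bibitem[Har02]{Har02}
D. Harari, Groupes alg\'ebriques et points rationnels, \emph{Math. Ann.} 322 (2002), 811--826.

\bibitem[HS13]{HS13}
Y. Harpaz and T. M. Schlank, Homotopy obstructions to rational points, in \emph{Torsors, \'Etale Homotopy and Applications to Rational Points}, London Math. Soc. Lecture Note Ser. 405, Cambridge Univ. Press, 2013, 280--413; arXiv:1110.0164.

\bibitem[HSt12]{HSt12}
D. Harari and J. Stix, Finite descent obstruction and fundamental groups, in \emph{The Arithmetic of Fundamental Groups: PIA 2010}, Springer, 2012; preprint version, Descent obstruction and fundamental exact sequence, arXiv:1005.1302 (cited here by its numbering).

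\bibitem[Jar15]{Jar15}
J. F. Jardine, \emph{Local Homotopy Theory}, Springer, 2015.

\bibitem[Lur09]{Lur09}
J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem[Man71]{Man71}
Yu. I. Manin, Le groupe de Brauer--Grothendieck en g\'eom\'etrie diophantienne, in \emph{Actes du Congr\`es International des Math\'ematiciens (Nice, 1970)}, Tome 1, Gauthier-Villars, 1971, 401--411.

\bibitem[Mil06]{Mil06}
J. S. Milne, \emph{Arithmetic Duality Theorems}, second edition, BookSurge, 2006.

\bibitem[Ser97]{Ser97}
J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem[Sko99]{Sko99}
A. N. Skorobogatov, Beyond the Manin obstruction, \emph{Invent. Math.} 135 (1999), 399--424.

\bibitem[Sko09]{Sko09}
A. N. Skorobogatov, Descent obstruction is equivalent to \'etale Brauer--Manin obstruction, \emph{Math. Ann.} 344 (2009), 501--510.

\bibitem[Sto07]{Sto07}
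M. Stoll, Finite descent obstructions and rational points on curves, \emph{Algebra Number Theory} 1 (2007), 349--391.

\end{thebibliography}

\end{document}
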